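\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\argmin}{argmin}

\title{Asynchronous block-coordinate primal-dual method with large steps and optimal parallel complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parallel minimization of a separable nonsmooth convex function under linear constraints with matrix $A=[A_1,\dots,A_p]$. We give a randomized block-coordinate primal-dual method in which block $i$ works with dual information that is $d_i$ iterations old. Its expected error after $K$ iterations is $O\bigl((\sum_i\n{A_i}+\n{AD})/K\bigr)$, where $D$ is the diagonal matrix of the delays. Thus the large steps of sequential coordinate methods survive asynchrony, which answers a question of Luke and Malitsky. For every matrix, all block costs and any number of processors, a matching lower bound shows that the dimension-free running time is optimal up to an absolute constant. The analysis requires no Lagrange multiplier and allows inconsistent constraints.
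\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines how fast parallel processors can solve convex problems of the form
\begin{equation}\label{eq:main}
 \min_x\ g(x)\quad\text{s.t.}\quad x\in\argmin_z\tfrac12\n{Az-b}^2
\end{equation}
when $g$ is accessed one block at a time. The structure is that of Luke and Malitsky \cite{LM}:
\[
 A=[A_1,\dots,A_p],\qquad g(x)=\sum_{i=1}^p g_i(x_i),
\]
with nonzero $A_i\in\R^{m\times n_i}$ and proper, convex, lower semi-continuous (lsc) $g_i$. If $\hat b$ is the projection of $b$ onto $\ran A$, the constraint reads $Ax=\hat b$. We suppose that \eqref{eq:main} has a solution $x^*$ with $\n{x^*}\le R$ and value $g_*$. For a given $B>0$ we measure accuracy by
\[
 \Err(x)=g(x)-g_*+B\n{Ax-\hat b}.
\]
If there is a Lagrange multiplier of norm at most $B/2$, then $\Err(x)$ dominates both $|g(x)-g_*|$ and $\frac B2\n{Ax-\hat b}$. We do not assume that one exists.

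A \emph{call} to block $i$ is one evaluation of a proximal mapping of $g_i$, with the accompanying products by $A_i^T$ and $A_i$. The primal-dual algorithm (PDA) of Chambolle and Pock \cite{CP} reaches accuracy $\varepsilon$ in about $\n ARB/\varepsilon$ rounds, each of which calls every block. Randomized coordinate versions \cite{LM,CERS,AFC} take larger steps, governed by the norms $\n{A_i}$. Apart from start-up terms, they need only about $\sum_i\n{A_i}RB/\varepsilon$ calls \cite{ACW}, but each call must wait for the previous one. Luke and Malitsky \cite[Section 3.1]{LM} asked for an asynchronous parallel method that retains the larger steps.

We show that the small number of calls of the coordinate methods and the small depth of the PDA can be had together. Suppose that a call to block $i$ occupies a processor for $c_i$ units of time, and let $C$ be the diagonal matrix that multiplies block $i$ by $c_i$. For small $\varepsilon$, the optimal time on $q$ processors is of order
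\begin{equation}\label{eq:time}
 \frac{RB}{\varepsilon}\Bigl(\frac1q\sum_{i=1}^p c_i\n{A_i}+\n{AC}\Bigr).
\end{equation}
One algorithm, whose parameters do not depend on $q$, attains this time. No randomized method does better on problems whose matrix consists of copies of the given $A$.

Nothing is lost by treating the saddle point problem
\begin{equation}\label{eq:saddle}
 \min_x\max_y\ \cL(x,y):=g(x)+\lr{Ax,y}-h(y)
\end{equation}
with $h$ proper, convex and lsc. Problem \eqref{eq:main} corresponds to $h(y)=\lr{b,y}$. Put
\[
 L_i=\n{A_i},\qquad \Lambda=\sum_iL_i,\qquad \pi_i=L_i/\Lambda,\qquad \n y_M^2=\lr{My,y}.
\]
The method is stated as Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Asynchronous coordinate primal-dual algorithm}\label{alg}
\begin{algorithmic}[1]
\STATE Choose $\tau>0$, $K\ge1$, integer delays $d_i\ge1$ and, for each value $d$ among the delays, a symmetric matrix $M_d\succeq\sum_{i:\,d_i=d}A_iA_i^T$.
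\STATE Set $v_i=0$, $\tilde s_i^1=0$, and $y^k=0$, $s_i^k=0$ for $k\le0$. Draw $i_1,\dots,i_K$ independently with $\mathbb P(i_k=i)=\pi_i$.
\FOR{$k=1,\dots,K$}
\STATE For all $i$, put $\hat y_i^k=2y^{k-d_i}-y^{k-2d_i}$ and define $s_i^k=(\alpha_i^k,w_i^k)\in\R\times\R^m$ by
\[
 s_i^k=\frac{s_i^{k-d_i}+d_i\pi_i\tilde s_i^k+\tau d_i\,(1,\hat y_i^k)}{1+d_i\pi_i},\qquad
 \tilde s_i^{k+1}=(1-\pi_i)\tilde s_i^k+\pi_is_i^k.
\]
\STATE For $i=i_k$ only, compute $x_i^k=\prox_{\alpha_i^kg_i}(-A_i^Tw_i^k)$.
\STATE $u^k=\sum_jv_j+(A_ix_i^k-v_i)/\pi_i$, and then $v_i\leftarrow A_ix_i^k$.
\STATE $y^k=\argmin_y\bigl\{h(y)-\lr{u^k,y}+16\tau\Lambda^2\n{y-y^{k-1}}^2+\frac\tau2\sum_dd\,\n{y-y^{k-d}}_{M_d}^2\bigr\}$
\ENDFOR
\STATE For each $i$, cut $\{1,\dots,K\}$ into consecutive intervals $I$ of length $\lceil1/\pi_i\rceil$ (the last may be shorter). Draw $k(i,I)\in I$ uniformly, independently of all other draws. Evaluate $x_i^{k(i,I)}$ by the formula of step 5 and return
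\[
 \bar x_i=\frac1K\sum_I|I|\,x_i^{k(i,I)},\qquad \bar y=\frac1K\sum_{k=1}^Ky^k.
\]
\end{algorithmic}
\end{algorithm}

The algorithm is written sequentially, but $s_i^k$ depends only on the $y^l$ with $l\le k-d_i$. Since the indices are drawn in advance, the call for $x_i^k$ can start on any processor as soon as $y^{k-d_i}$ is known. Calls carry no state, so several calls to one block may run at once and finish in any order. The central processor stores early answers and waits only for an answer that is overdue. The output is therefore the same for every timing, even one that depends on the blocks drawn or on the values computed.

There are at most $2K+p$ calls in all. Blocks with equal $\pi_i$ and $d_i$ share the recursion of step 4, which costs $O(m)$ operations per iteration. If the $M_d$ are multiples of the identity, step 7 is a single proximal step for $h$.

Among earlier asynchronous methods, ARock and its primal-dual instances \cite{ARock,Peng} have steps limited by $\n A$. They also need a relaxation parameter that deteriorates once the delay exceeds the square root of the number of blocks. In Xu's method \cite{Xu} only the gradient of a smooth term is delayed, while the proximal and dual steps remain sequential. Projective splitting \cite{CE} tolerates arbitrary bounded delays, but \cite{CE} gives no rate. Optimal dependence on one common delay of the whole oracle was recently obtained for smooth minimization \cite{DREAM} and for variational inequalities \cite{VI}.

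Two works are closer to ours. Zhang and Jaillet \cite{ZJ} give a deterministic PDA whose blocks are updated with different periods. It does not have the savings of random sampling, but the lagged extrapolation and the lagged proximal terms in steps 4 and 7 follow their design. Allen-Zhu \cite{AZ} proved linear speedup for synchronous mini-batches in smooth finite sums. When all $c_i$ are equal, his method applied to a smoothed dual of \eqref{eq:main} gives \eqref{eq:time} for the dual objective, up to logarithms. The pull towards $\tilde s_i^k$ is a form of his negative momentum; see also \cite{AM}. Step 6 is the SAGA estimator \cite{SAGA}, which also underlies the dual update of \cite{LM}. Step 5 is dual averaging \cite{Nes}, used for coordinate primal-dual methods in \cite{SWD}.

What makes these ingredients work together is that step 5 defines a full primal trajectory $(x^k)$ which is never computed, although any entry $x_i^k$ costs just one call. This trajectory obeys a descent inequality on two time scales. The scale $d_i$ pays for the delay and the scale $1/\pi_i$ pays for the sampling. The two costs therefore add, instead of multiplying.

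Section~\ref{sec:app} describes some consequences. Section~\ref{sec:analysis} contains the convergence analysis and a few extensions, and Section~\ref{sec:lower} proves the lower bound.

\section{Applications}\label{sec:app}

The bounds in this section follow from Theorem~\ref{th:main} below.

\medskip\noindent\textbf{Bounded delays.} Let all $d_i=d$ and $M_d=\n A^2I$. Then
\[
 \E\Err(\bar x)\le\frac{\sqrt2\,(8\Lambda+d\n A)\,RB}{K}.
\]
Any delay up to $\Lambda/\n A$ costs only a constant factor over the sequential rate. If all blocks have norm $L$, this threshold lies between $\sqrt p$ and $p$, whatever the matrix.

For $p$ blocks of norm $L$ and cost $1$, the time \eqref{eq:time} is $(pL/q+\n A)RB/\varepsilon$. The usual stepsize rule for synchronous mini-batches of size $q$, based on an expected separable overapproximation \cite{CERS}, gives $(pL/q+\sqrt{p/q}\,\n A)RB/\varepsilon$. When $\n A=\sqrt p\,L$, that rule guarantees a speedup of order $\sqrt q$. Algorithm~\ref{alg} has speedup of order $q$ for all $q\le\sqrt p$.

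\medskip\noindent\textbf{Blocks of unequal cost.} Consider resource sharing, where $A_i=I$. Suppose that $\sqrt p$ blocks have cost $p^{1/4}$ and the others have cost $1$. Then $\sum_ic_i\le2p$ and $\n{AC}\le\sqrt{2p}$. With $\sqrt p$ processors we need time $O(\sqrt p\,RB/\varepsilon)$, just as if there were no expensive blocks. In contrast, a uniform batch of $\sqrt p$ blocks contains an expensive one with probability bounded away from zero, so synchronous rounds are slowed by a factor of order $p^{1/4}$.

\medskip\noindent\textbf{Composite minimization.} Problem \eqref{eq:saddle} is $\min_xg(x)+h^*(Ax)$. It covers linear programs, the lasso, and the duals of regularized empirical risk problems. The same delays are admissible for all of them. When $g$ and $h$ are strongly convex, restarts give an accelerated linear rate; see Section~\ref{sec:gen}.

\medskip\noindent\textbf{Inconsistent systems.} The algorithm uses $b$ and never needs $\hat b$. It solves \eqref{eq:main} without forming $A^TA$. If there is no Lagrange multiplier, one still has $\E g(\bar x)\le g_*+O(1/K)$. If in addition $g$ is bounded from below, then $\E\n{A\bar x-\hat b}^2=O(1/K)$.

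\section{Analysis}\label{sec:analysis}

We begin with notation. Let
\[
 M=\sum_dd^2M_d,\qquad \Theta=\bigl(64\Lambda^2+\n M\bigr)^{1/2}.
\]
For the smallest admissible matrices $M_d=\sum_{i:\,d_i=d}A_iA_i^T$ we have $\n M=\n{AD}^2$, where $D$ multiplies block $i$ by $d_i$.

Define $x_i^k$ by the formula of step 5 for \emph{all} $i$ and $1\le k\le K$, and put $x^k=0$ for $k\le0$. The vector $x^k$ is determined by $i_1,\dots,i_{k-1}$. For $k\ge1$ it belongs to $\dom g$, because $\alpha_i^k>0$. Introduce the running averages
\[
 z_i^k=\pi_i\sum_{j\ge1}(1-\pi_i)^{j-1}x_i^{k-j},\qquad\text{so that}\qquad z_i^{k+1}=z_i^k+\pi_i(x_i^k-z_i^k),
\]
and the two sums
\[
 V=\sum_{k=1}^K\sum_{i=1}^p\pi_i\n{x_i^k-z_i^k}^2,\qquad
 Y=\sum_{k=1}^K\sum_dd\,\n{y^k-y^{k-d}}_{M_d}^2.
\]
All random variables in this section take finitely many values.

Running time counts calls only. The costs $c_i$ are positive integers, and $c=\max_ic_i$. A schedule is \emph{greedy} if no processor is idle while some call is ready to start.

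\begin{theorem}\label{th:main}
Let $(\bar x,\bar y)$ be the output of Algorithm~\ref{alg}.
\begin{enumerate}
\item[(i)] For every $\tau>0$ and $K\ge1$,
\[
 \E\sup_{x\in\dom g,\ y\in\dom h}\Bigl\{\cL(\bar x,y)-\cL(x,\bar y)-\frac{\n x^2}{\tau K}-\frac{\tau\Theta^2\n y^2}{2K}\Bigr\}\le0.
\]
\item[(ii)] Let $h=\lr{b,\cdot}$ and let every $M_d$ map $\ran A$ into itself. Then
\[
 \E\Bigl[g(\bar x)-g_*+\frac{K}{2\tau\Theta^2}\n{A\bar x-\hat b}^2\Bigr]\le\frac{R^2}{\tau K}.
\]
For $\tau=\sqrt2R/(\Theta B)$ we have $\E\Err(\bar x)\le\sqrt2\,\Theta RB/K$.
\item[(iii)] In the setting of (ii), with this $\tau$, take $d_i=\lceil c_i\Lambda/\n{AC}\rceil$, the smallest admissible $M_d$, and $K=\lceil12\Lambda RB/\varepsilon\rceil$. Then $\E\Err(\bar x)\le\varepsilon$. For every $q$, each greedy schedule on $q$ processors has expected running time at most
\[
 \frac{RB}\varepsilon\Bigl(\frac{24}q\sum_ic_i\n{A_i}+12\n{AC}\Bigr)+\frac1q\sum_ic_i+4c.
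\]
\end{enumerate}
\end{theorem}

We prepare the proof with three lemmas. The first two hold for every outcome of the random draws.

\begin{lemma}\label{l:primal}
For every $x\in\dom g$,
\[
 \sum_{k=1}^K\bigl[g(x^k)-g(x)+\lr{y^k,A(x^k-x)}\bigr]\le\frac{\n x^2}\tau+\frac\tau2Y-\frac V{2\tau}.
\]
\end{lemma}

\begin{proof}
Fix a block and drop its index until the last step. Put
\[
 F^k=\tfrac12\n\cdot^2+\alpha^kg+\lr{w^k,A\,\cdot},\qquad \ell^k=g+\lr{\hat y^k,A\,\cdot}\qquad(k\ge1),
\]
and $F^k=\frac12\n\cdot^2$ for $k\le0$. Each $F^k$ is $1$-strongly convex with minimizer $x^k$. Hence
\[
 G^k:=F^k(x)-F^k(x^k)\ge\tfrac12\n{x-x^k}^2,
\]
and, for every $l$,
\begin{equation}\label{eq:sc}
 F^l(x)-F^l(x^k)\le G^l-\tfrac12\n{x^k-x^l}^2.
\end{equation}
Let $\tilde F^k$ and $\tilde G^k$ be the averages of the $F^{k-j}$ and of the $G^{k-j}$, $j\ge1$, with weights $\pi(1-\pi)^{j-1}$. Since $\tilde s^k$ is the same average of the $s^{k-j}$, step 4 says that on $\dom g$
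\[
 \bigl(\tfrac1d+\pi\bigr)F^k=\tfrac1dF^{k-d}+\pi\tilde F^k+\tau\ell^k.
\]
Evaluate this identity at $x$ and at $x^k$ and subtract. By \eqref{eq:sc} and Jensen's inequality,
\begin{multline*}
 \tau\bigl[\ell^k(x^k)-\ell^k(x)\bigr]\le\tfrac1d(G^{k-d}-G^k)+\pi(\tilde G^k-G^k)\\
 -\tfrac1{2d}\n{x^k-x^{k-d}}^2-\tfrac\pi2\n{x^k-z^k}^2.
\end{multline*}
We have $\pi(\tilde G^k-G^k)=\tilde G^k-\tilde G^{k+1}$. Also $\tilde G^1=G^l=\frac12\n x^2$ for $l\le0$. In the sum over $k$, the first two terms on the right therefore contribute at most
\[
 \n x^2-\frac1d\sum_{k=K-d+1}^KG^k\le\n x^2-\frac1{2d}\sum_{k=K-d+1}^K\n{x-x^k}^2.
\]
For $1\le k\le K$, set $\Delta^k=x^{k+d}-x^k$ if $k\le K-d$, and $\Delta^k=x-x^k$ otherwise. We obtain
\begin{equation}\label{eq:block}
 \tau\sum_{k=1}^K\bigl[\ell^k(x^k)-\ell^k(x)\bigr]\le\n x^2-\frac1{2d}\sum_{k=1}^K\n{\Delta^k}^2-\frac\pi2\sum_{k=1}^K\n{x^k-z^k}^2.
\end{equation}

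It remains to replace $\hat y^k$ by $y^k$. With $e^k=y^k-y^{k-d}$ we have $y^k-\hat y^k=e^k-e^{k-d}$, and $e^k=0$ for $k\le0$. Summation by parts gives
\[
 \sum_{k=1}^K\lr{y^k-\hat y^k,A(x^k-x)}=-\sum_{k=1}^K\lr{A^Te^k,\Delta^k}
 \le\sum_{k=1}^K\Bigl(\frac{\n{\Delta^k}^2}{2\tau d}+\frac{\tau d}2\n{A^Te^k}^2\Bigr).
\]
Add this to \eqref{eq:block} divided by $\tau$, and sum over the blocks. The claim follows, since $\sum_{i:\,d_i=d}\n{A_i^Te}^2\le\n e_{M_d}^2$.
\end{proof}

\begin{lemma}\label{l:dual}
For every $y\in\dom h$,
\begin{multline*}
 \sum_{k=1}^K\bigl[h(y^k)-h(y)+\lr{u^k,y-y^k}\bigr]\\
 \le\frac\tau2\bigl(32\Lambda^2+\n M\bigr)\n y^2-\frac\tau2Y-16\tau\Lambda^2\sum_{k=1}^K\n{y^k-y^{k-1}}^2.
\end{multline*}
\end{lemma}

\begin{proof}
The quadratic terms in step 7 have the form $\frac\tau2\n{y-y^{k-j}}_P^2$, where $(j,P)$ runs over $(1,32\Lambda^2I)$ and the pairs $(d,dM_d)$. By the optimality condition of that step, the $k$th bracket is at most
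\[
 \frac\tau2\sum_{(j,P)}\Bigl(\n{y^{k-j}-y}_P^2-\n{y^k-y}_P^2-\n{y^k-y^{k-j}}_P^2\Bigr).
\]
Sum over $k$. As $y^l=0$ for $l\le0$, the first two terms of each pair telescope to at most $j\n y_P^2$.
\end{proof}

The two sampling errors are
\[
 \xi^k=u^k-Ax^k,\qquad \xi=KA\bar x-\sum_{k=1}^KAx^k.
\]

\begin{lemma}\label{l:noise}
We have $\E[\xi^k\mid i_1,\dots,i_{k-1}]=0$ and $\E[\xi\mid i_1,\dots,i_K]=0$. Moreover,
\[
 \sum_{k=1}^K\E\n{\xi^k}^2\le12\Lambda^2\,\E V,\qquad \E\n\xi^2\le8\Lambda^2\,\E V.
\]
\end{lemma}

\begin{proof}
Let $t_i^k=x_i^l$, where $l$ is the last iteration before $k$ with $i_l=i$. Let $t_i^k=0$ if there is none. At the start of iteration $k$ we have $v_i=A_it_i^k$. Thus $\xi^k$ equals $A_{i_k}(x_{i_k}^k-t_{i_k}^k)/\pi_{i_k}$ minus its conditional mean. Since $L_i^2/\pi_i=\Lambda^2\pi_i$,
\begin{equation}\label{eq:var}
 \E\n{\xi^k}^2\le\Lambda^2\sum_i\pi_i\,\E\n{x_i^k-t_i^k}^2.
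\end{equation}
Fix $i$, drop the index, and let $\chi^k$ be the indicator of $i_k=i$. Then
\[
 t^{k+1}-z^{k+1}=(1-\pi)(t^k-z^k)+(\chi^k-\pi)(x^k-t^k).
\]
The last term has conditional mean zero, so
\[
 \E\n{t^{k+1}-z^{k+1}}^2=(1-\pi)^2\,\E\n{t^k-z^k}^2+\pi(1-\pi)\,\E\n{x^k-t^k}^2.
\]
Put $S=\sum_{k=1}^K\E\n{x^k-t^k}^2$. Summing and using $t^1=z^1=0$, we find
\[
 \sum_{k=1}^K\E\n{t^k-z^k}^2\le\frac{1-\pi}{2-\pi}\,S\le\frac S2.
\]
Minkowski's inequality gives $\sqrt S\le(\sum_k\E\n{x^k-z^k}^2)^{1/2}+\sqrt{S/2}$. Hence $S\le12\sum_k\E\n{x^k-z^k}^2$, and \eqref{eq:var} yields the first bound.

Now condition on $i_1,\dots,i_K$. Then $\xi$ is the sum over all pairs $(i,I)$ of the independent centered vectors $A_i\bigl(|I|x_i^{k(i,I)}-\sum_{k\in I}x_i^k\bigr)$. With $a=\min I$, the second moment of such a vector is at most $|I|L_i^2\sum_{k\in I}\n{x_i^k-z_i^a}^2$. For $k\in I$,
\[
 x_i^k-z_i^a=(x_i^k-z_i^k)+\pi_i\sum_{l=a}^{k-1}(x_i^l-z_i^l).
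\]
Since $\pi_i(|I|-1)\le1$, Minkowski's inequality shows that
\[
 \sum_{k\in I}\n{x_i^k-z_i^a}^2\le4\sum_{k\in I}\n{x_i^k-z_i^k}^2.
\]
Finally $|I|L_i^2\le2L_i^2/\pi_i=2\Lambda^2\pi_i$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) The random variable
\[
 \zeta=\sum_i\sum_I\Bigl(|I|\,g_i(x_i^{k(i,I)})-\sum_{k\in I}g_i(x_i^k)\Bigr)
\]
has mean zero. By convexity of $g$ and $h$,
\[
 K\bigl[\cL(\bar x,y)-\cL(x,\bar y)\bigr]\le\sum_{k=1}^K\bigl[\cL(x^k,y)-\cL(x,y^k)\bigr]+\zeta+\lr{\xi,y}.
\]
The sum on the right equals the left side of Lemma~\ref{l:primal}, plus the left side of Lemma~\ref{l:dual}, plus $\sum_k\lr{\xi^k,y^k-y}$. By Young's inequality,
\begin{align*}
 \lr{\xi^k,y^k}&\le\lr{\xi^k,y^{k-1}}+16\tau\Lambda^2\n{y^k-y^{k-1}}^2+\frac{\n{\xi^k}^2}{64\tau\Lambda^2},\\
 \Bigl\langle\xi-\sum_k\xi^k,y\Bigr\rangle&\le16\tau\Lambda^2\n y^2+\frac{\n{\xi-\sum_k\xi^k}^2}{64\tau\Lambda^2}.
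\end{align*}
When these estimates are added, $Y$ and the terms $\n{y^k-y^{k-1}}^2$ cancel. What remains is
\[
 K\bigl[\cL(\bar x,y)-\cL(x,\bar y)\bigr]\le\frac{\n x^2}\tau+\frac\tau2\Theta^2\n y^2+\omega,
\]
where
\[
 \omega=\zeta+\sum_k\lr{\xi^k,y^{k-1}}+\frac{\sum_k\n{\xi^k}^2+\n{\xi-\sum_k\xi^k}^2}{64\tau\Lambda^2}-\frac V{2\tau}
\]
does not depend on $(x,y)$. By Lemma~\ref{l:noise}, the first two terms of $\omega$ have mean zero, and $\xi,\xi^1,\dots,\xi^K$ are orthogonal in mean square. Therefore
\[
 \E\omega\le\Bigl(\frac{12+8+12}{64\tau}-\frac1{2\tau}\Bigr)\E V=0.
\]

(ii) For linear $h$, step 7 is the linear system
\[
 32\tau\Lambda^2(y^k-y^{k-1})+\tau\sum_dd\,M_d(y^k-y^{k-d})=u^k-b.
\]
The orthogonal projection onto $\ran A$ commutes with each $M_d$ and fixes $u^k$. So the projections of the $y^k$ obey the same recursion with $\hat b$ in place of $b$. The primal points depend on the $y^l$ only through the vectors $A_i^Ty^l$. Hence $\bar x$ does not change if we replace $b$ by $\hat b$. After this replacement,
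\[
 \cL(\bar x,y)-\cL(x^*,\bar y)=g(\bar x)-g_*+\lr{A\bar x-\hat b,y}.
\]
Apply (i) with $x=x^*$. Maximizing over all $y$ gives the first bound. Maximizing over $\n y\le B$ gives
\[
 \E\Err(\bar x)\le\frac1K\Bigl(\frac{R^2}\tau+\frac{\tau\Theta^2B^2}2\Bigr),
\]
which is the second bound for the stated $\tau$.

(iii) Put $\lambda=\n{AC}/\Lambda$, and note that $\n A\le\Lambda$ and $\lambda\le c$. Since $d_i^2\le2+2c_i^2/\lambda^2$, we have $\n M\le2\n A^2+2\Lambda^2\le4\Lambda^2$. Thus $\sqrt2\,\Theta\le12\Lambda$, and (ii) gives $\E\Err(\bar x)\le\varepsilon$.

We use Graham's bound \cite{Gra}: for tasks with precedence constraints, a greedy schedule on $q$ processors takes at most $1/q$ times the total cost, plus the cost of the most expensive chain of dependent tasks. Block $i$ is called $K\pi_i$ times on average in step 5, and at most $K\pi_i+1$ times in step 9. The expected total cost is therefore at most $2K\sum_i\pi_ic_i+\sum_ic_i$.

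The call for $x_i^k$ depends only on calls of iterations $l\le k-d_i$, and it costs $c_i\le\lambda d_i$. So every call of a chain, except the first, costs at most $\lambda$ times the increase of the iteration number. A chain thus costs at most $c+K\lambda$. Substituting $K\le12\Lambda RB/\varepsilon+1$ finishes the proof.
\end{proof}

\subsection{Possible generalizations}\label{sec:gen}

\noindent\textbf{Strong convexity.} A translation of the variables lets the method start at any $(x^0,y^0)$, at the price of computing $Ax^0$. Suppose that $g$ and $h$ are strongly convex with moduli $\mu_g$ and $\mu_h$, and let $(x^*,y^*)$ be the saddle point. Put $\rho(x,y)=\mu_g\n{x-x^*}^2+\mu_h\n{y-y^*}^2$. Then $\rho(\bar x,\bar y)\le2[\cL(\bar x,y^*)-\cL(x^*,\bar y)]$. For $\tau=\sqrt{2\mu_h/\mu_g}/\Theta$, Theorem~\ref{th:main}(i) gives
\[
 \E\rho(\bar x,\bar y)\le\frac{\sqrt2\,\Theta}{K\sqrt{\mu_g\mu_h}}\,\rho(x^0,y^0).
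\]
Restarting every $\lceil3\Theta/\sqrt{\mu_g\mu_h}\rceil$ iterations halves $\E\rho$ each time.

\medskip\noindent\textbf{A cheap central processor.} The proofs use only $L_i\ge\n{A_i}$. One may therefore round the $L_i$ and the $d_i$ up to powers of two, which leaves few distinct recursions in step 4. Part (iii) uses the smallest $M_d$, for which step 7 solves a fixed $m\times m$ linear system. This can be avoided by taking $M_d=\n{\sum_{i:\,d_i=d}A_iA_i^T}\,I$. Then $\n M\le\nu\n{AD}^2$, where $\nu$ is the number of distinct delays. The loss is a factor $\sqrt\nu$ in the delay term only, with $\nu\le1+\log_2\max_id_i$ after rounding. For equal delays there is no loss.

\medskip\noindent\textbf{What is not covered.} Our bounds concern the averaged output, and we do not prove convergence of the last iterate. The delays are fixed in advance. If they underestimate the true ones, Theorem~\ref{th:main}(i) and (ii) remain valid, but the central processor has to wait.

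\section{Lower bound}\label{sec:lower}

We compare Algorithm~\ref{alg} with all methods of the following kind. Time is discrete and there are $q$ processors. A method knows the matrix, $b$, $R$ and $B$. It may use random numbers, and all its computations are free. It learns about $g$ only through calls. A call to block $i$ specifies a point $Z$ and a number $\alpha>0$. It occupies one processor for $c_i$ units of time, and then returns $\prox_{\alpha g_i}(Z)$ and the value of $g_i$ there. The running time is the moment at which the last call ends.

As usual for first-order lower bounds, the dimension must be allowed to grow. Given $A$, let $\mathcal P(A,R)$ be the class of problems \eqref{eq:main} that have a solution of norm at most $R$ and whose linear operator is, for some $N$,
\[
 \mathcal AX=\frac1{\sqrt2}\sum_iA_i(X_{i0}+X_{i1}),\qquad X_i=(X_{i0},X_{i1})\in(\R^{n_i\times N})^2.
\]
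The variables carry the Frobenius norm. The Gram operator of block $i$ is $A_iA_i^T\otimes I_N$. Hence every bound of Theorem~\ref{th:main} is the same for $\mathcal A$ as for $A$.

\begin{theorem}\label{th:lower}
Let $T\ge\max\{c,\frac1q\sum_ic_i\}$. Suppose that a method has expected running time at most $T$ on every problem in $\mathcal P(A,R)$. Then on some consistent problem in this class, with Lagrange multiplier $0$, its output $\hat X$ satisfies
\[
 \E\Err(\hat X)\ge\frac{RB}{67\,T}\Bigl(\frac1q\sum_ic_i\n{A_i}+\n{AC}\Bigr).
\]
\end{theorem}

Let $\varepsilon\le RB\min_i\n{A_i}/70$. Then \eqref{eq:time} is at least $70(c+\frac1q\sum_ic_i)$. By Theorems~\ref{th:main} and~\ref{th:lower}, the least expected time in which accuracy $\varepsilon$ can be guaranteed on $\mathcal P(A,R)$ lies between $1/67$ and $25$ times \eqref{eq:time}.

The proof splits chains between two functions, as in \cite{AS,WS}, and hides them in random directions, as in \cite{WS}. Here all blocks share one chain, and the links of block $i$ have length $c_i$.

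\begin{lemma}\label{l:chain}
Let $T_0\ge0$ be an integer and $\eta\in(0,1)$. There is a random consistent problem in $\mathcal P(A,R)$, taking finitely many values and with $g\ge0=g_*$, that has the following property. For every method that stops by time $T_0$, with probability at least $1-\eta$,
\[
 \Err(\hat X)\ge(1-\eta)\,\frac{RB\n{AC}}{2(T_0+2c)}.
\]
\end{lemma}

\begin{proof}
By conditioning on its random numbers, we may assume that the method is deterministic.

\emph{The problem.} Put $n=T_0+2c$ and $N=nN_0$. Split the coordinates of $\R^N$ into $n$ groups of size $N_0$, indexed by $-c<t\le T_0+c$. Let $a_t$ have independent uniform entries $\pm N_0^{-1/2}$ on group $t$ and vanish elsewhere. Let $a_t=0$ for $t>T_0+c$. For every fixed matrix $H$,
\begin{equation}\label{eq:orth}
 \E\n{Ha_t}^2\le\n H^2/N_0.
\end{equation}
For $j\in\{0,1\}$ define
\begin{align*}
 S_{ij}&=\{t:\ -c_i<t\le T_0+c,\ \ \lfloor t/c_i\rfloor\equiv j\bmod2\},\\
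 Q_{ij}&=\{H\in\R^{n_i\times N}:\ \n H\le B\n A,\ \ \n{H(a_t-a_{t+c_i})}\le\delta\ \ \forall t\in S_{ij}\},
\end{align*}
where $0<\delta\le B\n A$. For fixed $i$ and $j$, the pairs $\{t,t+c_i\}$ with $t\in S_{ij}$ are disjoint. Let $\sigma_Q$ be the support function of a set $Q$. With $\phi=R/\sqrt{2n}$ and $\beta=n\delta\phi$, put
\[
 g_i(X_i)=\sum_{j=0,1}\max\{\sigma_{Q_{ij}}(X_{ij})-\beta,\,0\}.
\]
Choose a unit vector $w$ with $\n{CA^Tw}=\n{AC}$, and let $r_i=c_iA_i^Tw/\n{AC}$. Then $\sum_i\n{r_i}^2=1$ and $\sum_ic_i\lr{w,A_ir_i}=\n{AC}$. Set
\[
 X_{ij}^*=\phi\,r_i\sum_{t\in S_{ij}}(a_t-a_{t+c_i})^T,\qquad
 b=\mathcal AX^*=\frac\phi{\sqrt2}\sum_iA_ir_i\sum_{t=1-c_i}^0a_t^T.
\]
We have $\n{X^*}^2\le2n\phi^2=R^2$ and $\sigma_{Q_{ij}}(X_{ij}^*)\le\beta$. So $g(X^*)=0$, and $X^*$ is a solution with multiplier $0$. Note that $b$ involves only the $a_t$ with $t\le0$.

\emph{What the method can learn.} Consider a modified run. In it, a call started at time $s$ is answered with each $Q_{ij}$ replaced by the larger set $Q'_{ij}$ that omits the constraints with $t>s$. This answer depends only on the query and on the $a_t$ with $t\le s+c_i$, and it arrives at time $s+c_i$. By induction, everything known at time $s$ in the modified run is a function of the $a_t$ with $t\le s$.

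The proximal step splits over the two halves $j=0,1$. Fix one half of one call, with query $(Z,\alpha)$ and modified answer $X$. The optimality condition says that $Z-X=\alpha\mu H$, where $H$ maximizes $\lr{\cdot,X}$ over $Q'_{ij}$ and $\mu$ is a subgradient of $\max\{\cdot,0\}$ at $\lr{H,X}-\beta$. Choose $H$ as a function of $Z$, $\alpha$ and $Q'_{ij}$. If $H\in Q_{ij}$, then $H$ also maximizes $\lr{\cdot,X}$ over $Q_{ij}$. In that case $X$ is the true answer, and the function values agree.

The matrix $H$ depends only on the $a_t$ with $t\le s$ and on the pairs in the retained constraints. The omitted constraints involve none of these vectors. By \eqref{eq:orth} and Markov's inequality, each omitted constraint is violated with probability at most $2B^2\n A^2/(N_0\delta^2)$. There are at most $qT_0$ calls, each with at most $n$ constraints. So the true run equals the modified run with probability tending to $1$ as $N_0\to\infty$, uniformly over all methods.

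\emph{The error.} Let $\hat X$ be the output of the modified run. It is independent of the $a_t$ with $t>T_0$. Put
\[
 U_{ij}=\{t:-c<t\le T_0\}\cup\{t+c_i:\ t\in S_{ij},\ t\le T_0\}.
\]
Each pair $\{t,t+c_i\}$ with $t\in S_{ij}$ is either contained in $U_{ij}$ or disjoint from it. Hence
\[
 H_{ij}=\frac B{\sqrt{2n}}\,A_i^Tw\sum_{t\in U_{ij}}a_t^T\in Q_{ij}.
\]
The matrix $W=w\sum_ta_t^T/\sqrt n$ has norm $1$, and $\lr{W,b}=R\n{AC}/(2n)$. Therefore
\begin{align*}
 \Err(\hat X)&\ge\sum_{i,j}\bigl(\lr{H_{ij},\hat X_{ij}}-\beta\bigr)-B\lr{W,\mathcal A\hat X-b}\\
 &=\frac{RB\n{AC}}{2n}-2p\beta-\frac B{\sqrt{2n}}\sum_{i,j}\sum_{t\notin U_{ij}}\lr{A_i^Tw,\hat X_{ij}a_t}.
\end{align*}
Choose $\delta$ so that $2p\beta$ is at most $\eta/2$ times the first term. Each $Q_{ij}$ contains the ball of radius $\delta/\sqrt2$, so $g(\hat X)\ge\delta\n{\hat X}/\sqrt2-2p\beta$. The claimed bound thus holds whenever $\n{\hat X}$ exceeds a constant that is independent of $N_0$. On the complementary event, the last sum tends to zero in mean square as $N_0\to\infty$, uniformly over all methods. This follows from \eqref{eq:orth}, because the sum involves only indices $t>T_0$. Taking $N_0$ large completes the proof.
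\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We give one random problem for each of the two terms. In both, $\Err\ge0$, and a bound for the expectation over the random problem yields the same bound for one of its values.

\emph{The term $\n{AC}$.} Apply Lemma~\ref{l:chain} with $T_0=\lfloor2T\rfloor$ to the method that stops and returns $0$ rather than run past $T_0$. By Markov's inequality, this truncation occurs with probability at most $1/2$. Since $T_0+2c\le4T$, for small $\eta$ we obtain
\begin{equation}\label{eq:depth}
 \E\Err(\hat X)\ge\Bigl(\frac12-\eta\Bigr)(1-\eta)\frac{RB\n{AC}}{8T}\ge\frac{RB\n{AC}}{17\,T}.
\end{equation}

\emph{The term $S=\sum_ic_iL_i$.} Put
\[
 \gamma_i=\frac{c_iL_i}S,\qquad \kappa=\frac{4qT}S,\qquad T_i=\lfloor\kappa L_i\rfloor.
\]
For each $i$, independently, take the problem of Lemma~\ref{l:chain} for the single block $A_i$, with one processor, cost $1$, time $T_i$ and parameters $R\sqrt{\gamma_i}$, $B\sqrt{\gamma_i}$. Place these $p$ problems on disjoint sets of columns, and let $g_i=+\infty$ unless $X_i$ vanishes outside its own columns. The result belongs to $\mathcal P(A,R)$. By the Cauchy--Schwarz inequality, $\Err\ge\sum_i\Err_i$, where $\Err_i\ge0$ is the error in the $i$th problem.

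Let $\nu_i$ be the number of calls to block $i$. Simulating all other blocks, and stopping if more than $T_i$ calls to block $i$ are requested, turns the given method into a method for the $i$th problem. Suppose that $\kappa L_i\ge1$, so that $T_i+2\le3\kappa L_i$. Then Lemma~\ref{l:chain} gives
\[
 \E\Err_i\ge(1-\eta)\,\frac{\gamma_iRB}{6\kappa}\,\bigl(\mathbb P(\nu_i\le T_i)-\eta\bigr).
\]
The expected total cost is at most $qT$, and $\sum_ic_i\le qT$. Hence
\[
 \sum_i\gamma_i\,\mathbb P(\nu_i>T_i)\le\sum_i\frac{c_i\,\E\nu_i}{\kappa S}\le\frac14,\qquad
 \sum_{i:\,\kappa L_i<1}\gamma_i\le\sum_i\frac{c_i}{\kappa S}\le\frac14.
\]
For small $\eta$ it follows that
\begin{equation}\label{eq:work}
 \E\Err(\hat X)\ge(1-\eta)\Bigl(\frac12-\eta\Bigr)\frac{RB}{6\kappa}\ge\frac{RB\,S}{50\,qT}.
\end{equation}
The larger of the bounds \eqref{eq:depth} and \eqref{eq:work} is at least the bound in the theorem, because $17+50=67$.
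\end{proof}

\end{document}
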